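\documentclass[reqno]{amsart}
\usepackage{amssymb, amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{AssumpA}{Assumption A$(K,\rho,\varepsilon)$}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bC{\mathbb{C}}
\def\bL{\mathbb{L}}
\def\bM{\mathbb{M}}
\def\bR{\mathbb{R}}
\def\bA{\mathbf{A}}
\def\fH{\mathfrak{H}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}
\def\sB{\mathsf{B}}
\def\sC{\mathsf{C}}
\def\sk{\mathsf{k}}
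\def\Wo{\mathring{W}}

\begin{document}

\title[Parabolic systems with partially BMO coefficients]{Parabolic systems with partially BMO coefficients in weighted Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a weighted mixed-norm theory of non-divergence form parabolic systems on a half space, for the full range of weights. The leading coefficients may be merely measurable in $t$ and in the normal variable $x_1$, except $A^{11}$, which may be rough in either one of them. For layered coefficients the theory holds if and only if a single $L_2$-estimate does. For Hermitian systems this is so whenever the ellipticity ratio is less than $2+\sqrt3$ in the Legendre--Hadamard sense, or less than $3+2\sqrt2$ in the Legendre sense. Both numbers are optimal: at these ratios even the interior $W^2_p$-estimate can fail for every $p$.
\end{abstract}

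\maketitle

\section{Introduction}

The subject of this paper is the Dirichlet problem for the parabolic system
\begin{equation}\label{eq_sys}
-u_t+A^{ij}(t,x)D_{ij}u+B^i(t,x)D_iu+C(t,x)u-\lambda u=f
\end{equation}
in $(-\infty,T)\times\bR^d_+$, where $\bR^d_+=\{x=(x_1,x'):x_1>0\}$, $\lambda\ge0$, and repeated indices are summed. The functions $u$ and $f$ take values in $\bC^{d_1}$, and the coefficients are complex $d_1\times d_1$ matrices. We ask how rough the $A^{ij}$ may be in the spatial variables.

We work in the weighted Sobolev spaces of Krylov \cite{Kr99}, which are built on the measure $x_1^{\theta-d}dx$. They allow the free term, the lower order coefficients, and the derivatives of $u$ to be unbounded near the boundary. Krylov solved the heat equation in these spaces for $\theta\in(d-1,d-1+p)$, and this range cannot be enlarged. Single equations with continuous coefficients were then treated in \cite{KK04}, with coefficients depending only on $t$ (in mixed norms) in \cite{KN09}, and with small BMO coefficients in \cite{KL13}. Systems were considered in \cite{KL16} under additional restrictions. These were removed by D.~Kim, K.-H.~Kim, and K.~Lee \cite{KKL}, whose work is the closest to ours. They solved \eqref{eq_sys} for all $p\in(1,\infty)$ and $\theta\in(d-1,d-1+p)$ when the $A^{ij}$ satisfy the Legendre--Hadamard condition, are measurable in $t$, and have small mean oscillations in \emph{all} the spatial variables.

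For single equations with real coefficients, no regularity is needed in one spatial direction. See \cite{KK07a,KK07b,Do12} for the unweighted theory, and Dong and Kim \cite{DK15} for Krylov's spaces. In \cite{DK15} the leading coefficients are measurable in $(t,x_1)$, except the coefficient of $D_{11}u$, which is measurable in $t$ or in $x_1$, and they have small mean oscillations in the remaining variables. Such coefficients are called \emph{partially BMO}. They are also admissible for strongly elliptic systems in divergence form \cite{DK11a}. Whether they are admissible for systems in non-divergence form is a question raised in the introduction of \cite{KKL}. It is listed as an open problem, already without weights, at the end of \cite[Section 3]{Do20}.

We answer this question and extend the main theorem of \cite{KKL} accordingly. Our results are the following.
\begin{itemize}
\item The theorem of \cite{KKL} holds for coefficients which are locally close in the mean to \emph{stable laminates}. These are coefficients depending on $(t,x_1)$ for which one $L_2$-estimate is valid. We keep the full range of $\theta$, and we allow mixed norms and Muckenhoupt weights in time (Theorem \ref{thm_main}).

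\item Stability is necessary. If the weighted estimate holds for a laminate and one pair $(p,\theta)$, then the laminate is stable (Theorem \ref{thm_nec}).

\item The laminates behind \cite{KKL} and \cite{DK15} are stable. So is every Hermitian laminate whose ellipticity ratio is less than $2+\sqrt3$ in the Legendre--Hadamard sense, or less than $3+2\sqrt2$ in the Legendre sense. The second number improves to $8$ when $A^{11}$ is scalar (Theorem \ref{thm_classes} and Corollary \ref{cor_bmo}).

\item The three numbers are optimal. At each of them there are coefficients depending only on $x_1$ for which the interior $W^2_p$-estimate fails for all $p$ (Theorem \ref{thm_counter}). Thus, for general strongly elliptic systems, the answer to the question is negative.
\end{itemize}

We do not use the mean oscillation estimates of \cite{KKL,DK15}. As in \cite{KK07a}, we take the Fourier transform in $x'$, which turns a laminate into a family of systems in $(t,x_1)$. In place of the maximum principle we use the fact that an invertible operator with a well localized kernel has a well localized inverse, in the spirit of \cite{CT73,Ja90}. This upgrades the $L_2$-estimate to a pointwise bound by maximal functions. The operator-valued multiplier theorem \cite{We01,SW07} then gives all $p$ at once, without duality. The range of $\theta$ comes from the vanishing of a Green function on the boundary, as in \cite{KN09}. To pass to general coefficients we use the level set argument of \cite{CP98,AM07} and slowly varying cut-off functions as in \cite{KK04,KL13,DK15,KKL}. Since stability need not survive convex combinations, the method of continuity is run along a special path.

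Section \ref{sec_main} contains the statements. Laminates are studied in Section \ref{sec_lam} and their perturbations in Section \ref{sec_loc}. Theorems \ref{thm_main} and \ref{thm_nec} are proved in Section \ref{sec_proof}. The stability criteria and the counterexamples are in Section \ref{sec_sharp}.

Our notation is as follows.
\begin{itemize}
\item $\bR^{d+1}_+=\bR\times\bR^d_+$ and $\Pi=\bR\times\bR_+$. For $v=v(t,x_1)$ we write $v'=D_1v$. The operator of multiplication by $x_1$ is denoted by $M$.
\item $W^{1,2}_p$ consists of the functions with $u,Du,D^2u,u_t\in L_p$, and $\Wo^{1,2}_p$ is the subspace of those vanishing on $\{x_1=0\}$. The unweighted $L_p$-norm is $\|\cdot\|_p$, and $(g)_Q$ is the average of $g$ over $Q$.
\item The inner product $\langle\cdot,\cdot\rangle$ is linear in its first argument. For a matrix $H$, $|H|$ is the operator norm and $\Re H=(H+H^*)/2$. For a family $A=(A^{ij})$ we put $|A|=\sum_{i,j}|A^{ij}|$.
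\item The number $\delta\in(0,1)$ is fixed. The letters $N$ and $c$ denote positive constants which may change from line to line.
\end{itemize}

\section{Description of the main results}\label{sec_main}

Let $p,q\in(1,\infty)$ and let $\omega$ be a weight in the Muckenhoupt class $A_q(\bR)$, with constant $[\omega]_{A_q}$. The space $\bL_{p,q,\theta,\omega}(T)$ is defined by the norm
$$
\|f\|=\bigg(\int_{-\infty}^T\Big(\int_{\bR^d_+}|f(t,x)|^px_1^{\theta-d}\,dx\Big)^{q/p}\omega(t)\,dt\bigg)^{1/q}.
$$
We write $u\in\fH^2_{p,q,\theta,\omega}(T)$ if
$$
\|u\|_{\fH}:=\|M^{-1}u\|+\|Du\|+\|MD^2u\|+\|Mu_t\|<\infty.
$$
For $q=p$ and $\omega\equiv1$ these are the spaces $\bL_{p,\theta}$ and $\fH^2_{p,\theta}$ of \cite{KKL}.

Next we describe the model coefficients.

\begin{definition}\label{def_lam}
A \emph{laminate} is a family $\bar A=(\bar A^{ij}(t,x_1))$ of measurable matrix valued functions on $\Pi$ such that $|\bar A^{ij}|\le\delta^{-1}$, $\Re\bar A^{11}\ge\delta I$, and $\bar A^{11}$ depends only on $t$ or only on $x_1$. For $\xi=(\xi_2,\ldots,\xi_d)\in\bR^{d-1}$ and $\lambda>0$ we set
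$$
\sB(\xi)=\sum_{j\ge2}\xi_j(\bar A^{1j}+\bar A^{j1}),\qquad \sC(\xi)=\sum_{i,j\ge2}\xi_i\xi_j\bar A^{ij},\qquad \mu=\sqrt{\lambda+|\xi|^2},
$$
$$
P_{\xi,\lambda}v=v_t-\bar A^{11}v''-i\sB(\xi)v'+\sC(\xi)v+\lambda v.
$$
The laminate is \emph{$K$-stable} if
\begin{equation}\label{eq_stable}
\mu^2\|v\|_2\le K\|P_{\xi,\lambda}v\|_2\quad\text{for all }\xi\in\bR^{d-1},\ \lambda>0,\ v\in\Wo^{1,2}_2(\Pi).
\end{equation}
\end{definition}

The operator $-P_{\xi,\lambda}$ is the Fourier transform in $x'$ of $-\partial_t+\bar A^{ij}D_{ij}-\lambda$. When $d=1$ the variable $\xi$ is absent. The class of $K$-stable laminates is invariant under translations in $t$ and under the dilations $(t,x_1)\mapsto(r^2t,rx_1)$.

For $Y=(s,y)\in\bR^{d+1}$ we use the cylinders
$$
Q_r(Y)=\{(t,x):|t-s|<r^2/2,\ |x_1-y_1|<r,\ |x'-y'|<r\},
$$
and we write $\kappa Q_r(Y)=Q_{\kappa r}(Y)$. These are the cylinders of \cite{KKL}, labeled by their centers. They are the balls of a metric on $\bR^{d+1}$.

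\begin{AssumpA}
We have $|A^{ij}|\le\delta^{-1}$, $|MB^i|\le\varepsilon$, and $|M^2C|\le\varepsilon$. For every $Y=(s,y)\in\bR^{d+1}_+$ and $r\in(0,\rho y_1]$ there is a $K$-stable laminate $\bar A$, which may depend on $Y$ and $r$, such that
$$
(|A-\bar A|)_{Q_r(Y)}\le\varepsilon.
$$
\end{AssumpA}

Here is our main theorem.

\begin{theorem}[Weighted mixed-norm theory on a half space]\label{thm_main}
Let $T\in(-\infty,\infty]$, $\lambda\ge0$, $p,q\in(1,\infty)$, $\theta\in(d-1,d-1+p)$, $K>0$, and $[\omega]_{A_q}\le K_0$. There are $\rho\in(1/2,1)$, $\varepsilon>0$, and $N$, depending only on $d,d_1,\delta,p,q,\theta,K,K_0$, such that the following holds under Assumption A$(K,\rho,\varepsilon)$. For every $f$ with $Mf\in\bL_{p,q,\theta,\omega}(T)$ the system \eqref{eq_sys} has a unique solution $u\in\fH^2_{p,q,\theta,\omega}(T)$, and
\begin{equation}\label{eq_main}
\lambda\|Mu\|+\sqrt\lambda\|MDu\|+\|u\|_{\fH}\le N\|Mf\|.
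\end{equation}
\end{theorem}

The stability hypothesis cannot be weakened.

\begin{theorem}[Necessity of stability]\label{thm_nec}
Let $A$ be a laminate, $B^i=C=0$, $T=\infty$, and $\omega\equiv1$. Suppose that, for some $p=q\in(1,\infty)$, $\theta\in(d-1,d-1+p)$, and $N$, the estimate \eqref{eq_main} holds for all $\lambda>0$ and all $u\in\fH^2_{p,p,\theta,1}(\infty)$, where $f$ is defined by \eqref{eq_sys}. Then $A$ is $K$-stable with $K=K(d,d_1,\delta,p,\theta,N)$.
\end{theorem}

We turn to conditions which can be checked pointwise. Given a family $A=(A^{ij})$, let $A(\eta)=\eta_i\eta_jA^{ij}$, $\eta\in\bR^d$, be its symbol, and let $\bA$ be the block matrix $[A^{ij}]$ acting on $(\bC^{d_1})^d$. A matrix is called \emph{scalar} if it is a real multiple of $I$. Below, $\sigma,\nu>0$, $k\ge0$, and $\Lambda\ge1$ are constants.

\begin{theorem}[Stable laminates]\label{thm_classes}
Let $d\ge2$, and let $A$ be a laminate satisfying one of the following conditions.
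\begin{enumerate}[\upshape(a)]
\item $A$ is independent of $x_1$, and $\Re A(\eta)\ge\delta I$ for $|\eta|=1$.
\item $\Re\bA\ge\delta I$, the matrices $A^{1j}$, $j\ge2$, are Hermitian, and $A^{11}$ is independent of $x_1$ or is scalar.
\item $|A(\eta)-\sigma I|\le k\sigma$ for $|\eta|=1$, where $k<1/\sqrt3$.
\item $|\bA-\sigma I|\le k\sigma$, where $k<1/\sqrt2$.
\item $\bA$ is Hermitian, $\nu I\le\bA\le\Lambda\nu I$ with $\Lambda<8$, and $A^{11}$ is scalar.
\end{enumerate}
Then $A$ is $K$-stable, where $K$ depends only on $\delta$ and, in {\upshape(c)--(e)}, on $k$ or $\Lambda$.
\end{theorem}

For $d=1$ every laminate is stable, by Lemma \ref{lem_1d} below. Taking $\sigma=\nu(\Lambda+1)/2$ and $k=(\Lambda-1)/(\Lambda+1)$, we see that (c) and (d), respectively, contain the conditions
\begin{align}
&A(\eta)=A(\eta)^*,\quad \nu I\le A(\eta)\le\Lambda\nu I\ \text{ for }|\eta|=1,&&\text{with }\Lambda<2+\sqrt3,\label{eq_LH}\\
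&\bA=\bA^*,\quad \nu I\le\bA\le\Lambda\nu I,&&\text{with }\Lambda<3+2\sqrt2.\label{eq_Leg}
\end{align}
Under the hypotheses of \cite{KKL}, the spatial averages of $A$ are laminates of type (a), after an adjustment of $\delta$. Hence Theorem \ref{thm_main} contains \cite[Theorem 2.1]{KKL}. Type (b) includes the real single equations of \cite{DK15}.

To state the outcome in terms of mean oscillations, fix $Q=Q_r(s,y)$. Let $\hat A(t,x_1)$ be the average of $A$ over $\{|x'-y'|<r\}$. Let $\check A$ be the average of $\hat A$ over the $x_1$-interval of $Q$, or else over the $t$-interval of $Q$. The partially BMO condition on $Q$ is
\begin{equation}\label{eq_pbmo}
(|A-\hat A|)_Q+(|A^{11}-\check A^{11}|)_Q\le\varepsilon\quad\text{for one of the two choices of }\check A.
\end{equation}

\begin{corollary}[Partially BMO coefficients]\label{cor_bmo}
Let $d\ge2$ and $|A^{ij}|\le\delta^{-1}$. Suppose that one of {\upshape(c)}, {\upshape(d)}, {\upshape(e)} is satisfied by $A(t,x)$ at all points; for example, \eqref{eq_LH} or \eqref{eq_Leg} holds. Then Theorem \ref{thm_main} remains true if Assumption A$(K,\rho,\varepsilon)$ is replaced by the conditions that $|MB^i|,|M^2C|\le\varepsilon$ and that \eqref{eq_pbmo} holds whenever $r\le\rho y_1$. The constants depend on $\sigma,k$ or $\nu,\Lambda$ instead of $K$.

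The same is true if $\Re\bA\ge\delta I$ and the $A^{1j}$, $j\ge2$, are Hermitian, provided that $A^{11}$ is scalar or that $\check A$ is always the average in $x_1$.
\end{corollary}

Our last theorem shows that the numbers in \eqref{eq_LH}, \eqref{eq_Leg}, and (c)--(e) are optimal and that the inequalities must be strict.

\begin{theorem}[Failure at the critical ratios]\label{thm_counter}
Let $d\ge2$. In each of the following cases there is a laminate $A=A(x_1)$ with the stated properties, for some $\nu>0$.
\begin{enumerate}[\upshape(i)]
\item $d_1\ge3$, $A(\eta)$ is Hermitian, and $\nu I\le A(\eta)\le(2+\sqrt3)\nu I$ for $|\eta|=1$.
\item $d_1\ge2$, $\bA$ is real and symmetric, $\nu I\le\bA\le(3+2\sqrt2)\nu I$, and $A^{ij}=0$ for $i\ne j$.
\item $d_1\ge2$, $\bA$ is Hermitian, $I\le\bA\le8I$, and $A^{11}=3I$.
\end{enumerate}
It can be chosen so that, for every $p\in(1,\infty)$ and every ball in $\bR^d_+$ centered at $(1,0,\ldots,0)$, there are $C^{1,1}$ functions $u_n(x)$, compactly supported in that ball, with
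\begin{equation}\label{eq_fail}
\|D^2u_n\|_p=1,\qquad \|A^{ij}D_{ij}u_n\|_p+\|Du_n\|_p+\|u_n\|_p\to0.
\end{equation}
For this laminate and $B^i=C=0$, both the estimate \eqref{eq_main} and the unique solvability asserted in Theorem \ref{thm_main} fail, for all $T,\lambda,p,q,\theta,\omega$.
\end{theorem}

\begin{remark}
Examples (ii) and (iii) also show that neither of the two structure conditions in (b) can be dropped. The restriction on $\bar A^{11}$ in Definition \ref{def_lam} is needed as well: for each $p\ne2$ the $W^{1,2}_p$-estimate fails for some single equation $u_t-a(t,x_1)u''=f$; see \cite{Kr16,DL26}. We do not determine the optimal ratios within narrower classes, such as \eqref{eq_LH} with $d_1=2$, or \eqref{eq_Leg} with a non-scalar $A^{11}=A^{11}(t)$.
\end{remark}

\section{Systems with coefficients depending only on $t$ and $x_1$}\label{sec_lam}

In this section $\bar A$ is a laminate. We begin with two tools from harmonic analysis.

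Let $p\in(1,\infty)$, and let $\cE$ be the $L_p$-space of $\bC^{d_1}$-valued functions on a $\sigma$-finite measure space. A set of operators on $\cE$ is \emph{$R$-bounded} by $N_0$ if
$$
\Big\|\Big(\sum_j|S_jf_j|^2\Big)^{1/2}\Big\|_{\cE}\le N_0\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{\cE}
$$
for all finite sequences of operators $S_j$ from the set and of functions $f_j\in\cE$.

\begin{lemma}[Weis \cite{We01}, \v{S}trkalj and Weis \cite{SW07}]\label{lem_mult}
Let $m$ be a smooth function on $\bR^n$ with values in the bounded operators on $\cE$. If the set $\{|\xi|^{|\alpha|}D^\alpha m(\xi):\xi\in\bR^n,\ |\alpha|\le n\}$ is $R$-bounded by $N_0$, then the Fourier multiplier with symbol $m$ has norm at most $N(n,p,d_1)N_0$ on $L_p(\bR^n;\cE)$.
\end{lemma}

Let $\cM_t$ and $\cM_{x_1}$ be the one-dimensional Hardy--Littlewood maximal operators, and let $\cM=\cM_t\cM_{x_1}$. Functions on $\Pi$ are extended by zero. By the weighted Fefferman--Stein inequality \cite{AJ80}, $\cM$ is bounded on
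\begin{equation}\label{eq_FS}
L_p(\Pi,\omega(t)x_1^\gamma\,dx_1dt;\ell_2),\qquad \omega\in A_p(\bR),\quad -1<\gamma<p-1.
\end{equation}
Hence operators which are dominated pointwise by a fixed multiple of a power of $\cM$ form an $R$-bounded set.

The next lemma treats one space dimension. For related kernel bounds in the case of single equations, see \cite{MN00}.

\begin{lemma}\label{lem_1d}
Let $p\in(1,\infty)$ and $\mu>0$. The operator $\partial_t-\bar A^{11}D_{11}+\mu^2$ is an isomorphism of $\Wo^{1,2}_p(\Pi)$ onto $L_p(\Pi)$. If $G_\mu$ is its inverse and $v=G_\mu f$, then
\begin{equation}\label{eq_1d}
\mu^2\|v\|_p+\mu\|v'\|_p+\|v''\|_p+\|v_t\|_p\le N(d_1,\delta,p)\|f\|_p.
\end{equation}
Moreover, with $\tau=t-s$,
$$
G_\mu f(t,x)=\int_{-\infty}^t\int_0^\infty e^{-\mu^2\tau}\Gamma(t,x,s,y)f(s,y)\,dy\,ds,
$$
where $\Gamma$ is independent of $p$ and $\mu$, and, with $N$ and $c$ depending only on $d_1$ and $\delta$,
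\begin{equation}\label{eq_green}
|D_x^j\Gamma|\le N\tau^{-(1+j)/2}\min\{1,y/\sqrt\tau\}\,e^{-c|x-y|/\sqrt\tau},\qquad j=0,1.
\end{equation}
\end{lemma}

\begin{proof}
1. In this proof we write $x$ for $x_1$ and $A$ for $\bar A^{11}$. By scaling we may take $\mu=1$. Extend $A$ evenly and $v,f$ oddly in $x$. It suffices to prove the unique solvability and \eqref{eq_1d} on $\bR^2$, with a kernel of the form $e^{-\tau}\Gamma_0(t,x,s,y)E(y)$, where $E$ is bounded and even, and where the derivatives
\begin{equation}\label{eq_green0}
|D_x^jD_y^l\Gamma_0|\le N\tau^{-(1+j+l)/2}e^{-c|x-y|/\sqrt\tau},\qquad j,l\in\{0,1\},
\end{equation}
are continuous in $(x,y)$. Indeed, then $\Gamma=(\Gamma_0(t,x,s,y)-\Gamma_0(t,x,s,-y))E(y)$. For $y\ge\sqrt\tau$ we estimate the two terms separately. For $y<\sqrt\tau$ we integrate $D_yD_x^j\Gamma_0$ over $(-y,y)$. This gives \eqref{eq_green}.

2. Let $A=A(t)$. The unique solvability and \eqref{eq_1d} are known; see \cite[Theorem 2]{DK11b} and \cite[Proposition 3.1]{KKL}. Here $E=I$ and
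$$
\Gamma_0=\frac1{2\pi}\int_\bR e^{i\eta(x-y)}\Phi(t,s,\eta)\,d\eta,\qquad \Phi_t=-\eta^2A(t)\Phi,\quad\Phi(s,s,\eta)=I.
$$
The matrix $\Phi$ is entire in $\eta$. Since $\Re(\eta^2A)\ge(\frac\delta2|\Re\eta|^2-N|\Im\eta|^2)I$, we have $|\Phi|\le\exp(-\frac\delta2\tau|\Re\eta|^2+N\tau|\Im\eta|^2)$. Moving the line of integration to $\Im\eta=\tau^{-1/2}\operatorname{sgn}(x-y)$ gives \eqref{eq_green0}.

3. Let $A=A(x)$ and $E=A^{-1}$. For $h\ne0$ we have $\Re\langle Eh,h\rangle\ge\delta^3|h|^2$ and $|\arg\langle Eh,h\rangle|\le\arccos\delta^2$. Fix $\varphi\in(\pi/2,\pi-\arccos\delta^2)$. For $z\ne0$ with $|\arg z|\le\varphi$,
$$
\Big|\int_\bR\big(|v'|^2+z\langle Ev,v\rangle\big)dx\Big|\ge c\int_\bR\big(|v'|^2+|z||v|^2\big)dx.
$$
By the Lax--Milgram lemma, $\cG_z=(zE-D^2)^{-1}$ exists on $L_2(\bR)$.

Suppose first that $|z|=1$. Testing the equation for $v=\cG_zf$ with $e^{2\phi}v$, we get
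\begin{equation}\label{eq_CT}
\|e^\phi\cG_zf\|_2\le N\|e^\phi f\|_2
\end{equation}
for all bounded real $\phi$ with $|\phi'|\le c_0$, where $c_0=c_0(\delta)\in(0,1/2)$. The operator $\cG=(1-D^2)^{-1}$ is the convolution with $e(x)=\frac12e^{-|x|}$. With $W=I-zE$, the resolvent identity reads
$$
\cG_z=\cG+\cG(W+W\cG_zW)\cG.
$$
The map $x\mapsto e(x-\cdot)\in L_2(\bR)$ is continuously differentiable, and $|e'|=e$ almost everywhere. So the kernel of the last operator has continuous derivatives $D_x^jD_y^l$ for $j,l\le1$. They are bounded by $Ne^{-c_0|x-y|}$, by \eqref{eq_CT} with $\phi=c_0\min\{|\cdot-y|,|x-y|\}$.

By scaling, for all $z\neq 0$ with $|\arg z|\le\varphi$ the kernel $g_z$ of $\cG_z$ satisfies
\begin{equation}\label{eq_gz}
|D_x^jD_y^lg_z(x,y)|\le N|z|^{(j+l-1)/2}e^{-c_0|z|^{1/2}|x-y|},\qquad x\ne y,\quad j,l\le1,
\end{equation}
and the same derivatives of $g_z+\frac12|x-y|I$ are continuous on $\bR^2$.

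By \eqref{eq_gz} and density, $\cG_zE$ is the inverse of $z-AD^2:W^2_p(\bR)\to L_p(\bR)$, and $|z\cG_zEf|\le N\cM_{x_1}f$. Hence $AD^2$ generates a bounded analytic semigroup on $L_p(\bR)$. Its kernel is $\Gamma_0E$, where
$$
\Gamma_0=\frac1{2\pi i}\int e^{z\tau}g_z(x,y)\,dz
$$
and the contour is the boundary of $\{|z|>1/\tau,\ |\arg z|<\varphi\}$. Since $\int e^{z\tau}dz=0$, we may add $\frac12|x-y|I$ to $g_z$ in this formula. Thus the derivatives in \eqref{eq_green0} are continuous, and \eqref{eq_gz} gives their bounds.

By Duhamel's formula, a solution in $W^{1,2}_p(\bR^2)$ must be given by the kernel $e^{-\tau}\Gamma_0E$. For the function $v$ so defined, \eqref{eq_green0} gives $\|v\|_p+\|v'\|_p\le N\|f\|_p$. The map $f\mapsto v_t+v$ is the Fourier multiplier in $t$ with symbol $m(\eta)=z\cG_zE$, $z=1+i\eta$, and $\eta m'(\eta)=(i\eta/z)(m-m^2)$. Lemma \ref{lem_mult} therefore bounds $v_t$, and the equation bounds $v''$.
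\end{proof}

Set $Jv=(\mu^2v,\mu v')$. The following lemma is the key step.

\begin{lemma}[From one exponent to a pointwise bound]\label{lem_point}
Let $p_0\in(1,\infty)$, and suppose that \eqref{eq_stable} holds with the exponent $p_0$ in place of $2$. Then $P_{\xi,\lambda}:\Wo^{1,2}_p(\Pi)\to L_p(\Pi)$ is an isomorphism for all $p\in(1,\infty)$, $\xi\in\bR^{d-1}$, and $\lambda>0$. The inverses $R=R_{\xi,\lambda}$ for different $p$ agree on their common domain, and
\begin{equation}\label{eq_point}
|JRf|\le N\cM^8f\quad\text{a.e.},\qquad N=N(d,d_1,\delta,p_0,K).
\end{equation}
\end{lemma}

\begin{proof}
1. We have $P_{\xi,\lambda}=\partial_t-\bar A^{11}D_{11}+\mu^2-VJ$, where the matrix
$$
V=\big(\mu^{-2}(|\xi|^2I-\sC(\xi)),\ i\mu^{-1}\sB(\xi)\big)
$$
is bounded by $N(d,\delta)$. Therefore
\begin{equation}\label{eq_factor}
P_{\xi,\lambda}G_\mu=I-\cV,\qquad\cV=VJG_\mu.
\end{equation}
By scaling we take $\mu=1$. In this proof $X=(t,x_1)$ and $|X|=|t|^{1/2}+|x_1|$. By \eqref{eq_green}, the kernels of $JG_1$ and $\cV$ are bounded by $\sk(X-Y)$, where
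$$
\sk(X)=Nt^{-1}e^{-t/2-c|x_1|/\sqrt t}\,1_{t>0}.
$$
Since $\sk\le N|X|^{-2}(1+|X|)^{-2}$ and $|\{|X|<r\}|=Nr^3$, we have $\sk*|f|\le N\cM f$.

2. We show that $I-\cV$ is invertible on $L_{p_0}$. Let $h\in L_{p_0}$ and $v=G_1h$. By \eqref{eq_factor}, interpolation of $v'$ between $v$ and $v''$, and \eqref{eq_1d},
$$
\|h\|_{p_0}\le\|P_{\xi,\lambda}v\|_{p_0}+N\|v\|_{p_0}+\tfrac12\|h\|_{p_0}.
$$
The hypothesis now gives $\|h\|_{p_0}\le N\|(I-\cV)h\|_{p_0}$. This holds for all the parameters $(s\xi,1-s^2|\xi|^2)$, $s\in[0,1]$. Along this path $\cV$ is norm continuous, and $\cV=0$ at $s=0$. By the method of continuity, $I-\cV$ has an inverse of norm at most $N$.

3. Fix $X_0\in\Pi$. For $\epsilon\in(0,1)$ let $w(X)=(1+\epsilon|X-X_0|)^{-4}$ and $w_n=\max\{w,1/n\}$. Then $|w_n(X)/w_n(Y)-1|\le(1+\epsilon|X-Y|)^4-1$, and so
$$
\|w_n\cV w_n^{-1}-\cV\|_{L_{p_0}\to L_{p_0}}\le\int\sk(X)\big((1+\epsilon|X|)^4-1\big)\,dX.
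$$
We fix $\epsilon$, independently of $X_0$ and $n$, so small that the inverse of $I-w_n\cV w_n^{-1}$ has norm at most $2N$. Letting $n\to\infty$, we obtain
\begin{equation}\label{eq_conj}
\|w(I-\cV)^{-1}h\|_{p_0}\le2N\|wh\|_{p_0},\qquad h\in L_{p_0}.
\end{equation}

4. The function $\sk_1=(1+|X|)^4\sk$ belongs to $L_1\cap L_{4/3}$. By Young's inequality, its fourth convolution power $\sk_1^{*4}$ belongs to $L_1\cap L_\infty$. Also $w\,(\sk*|h|)\le\sk_1*(w|h|)$. For $f\in L_{p_0}$ write
$$
(I-\cV)^{-1}f=\sum_{j=0}^7\cV^jf+\cV^4h,\qquad h=(I-\cV)^{-1}\cV^4f.
$$
Using $w(X_0)=1$, H\"older's inequality, \eqref{eq_conj}, and Young's inequality, we get
$$
(\sk^{*4}*|h|)(X_0)\le N\|wh\|_{p_0}\le N\|w\cV^4f\|_{p_0}\le N\|wf\|_1\le N\cM f(X_0).
$$
Since $X_0$ is arbitrary, $|(I-\cV)^{-1}f|\le N\cM^7f$ almost everywhere. Thus $(I-\cV)^{-1}$ extends from $L_p\cap L_{p_0}$ to a bounded operator on $L_p$. By density, the extension inverts $I-\cV$ on $L_p$ and obeys the same pointwise bound. The lemma follows with $R=G_1(I-\cV)^{-1}$.
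\end{proof}

From now on we use the abbreviations
$$
\bar\cL u=-u_t+\bar A^{ij}D_{ij}u-\lambda u,\qquad [u]=|u_t|+|D^2u|+\lambda|u|.
$$

\begin{proposition}[$L_p$-theory for stable laminates]\label{prop_model}
Let $\bar A$ be $K$-stable, $\lambda>0$, and $p\in(1,\infty)$.

{\upshape(i)} The operator $\bar\cL:\Wo^{1,2}_p(\bR^{d+1}_+)\to L_p(\bR^{d+1}_+)$ is an isomorphism. The inverses $\bar S$ for different $p$ agree on their common domain, and $\|[\bar Sf]\|_p\le N\|f\|_p$, where $N=N(d,d_1,\delta,p,K)$.

{\upshape(ii)} Let $\theta\in(d-1,d-1+p)$ and $[\omega]_{A_p}\le K_0$. If $f$ is bounded and has compact support in $\bR^{d+1}_+$, then, in the norm of $\bL_{p,p,\theta,\omega}(\infty)$,
$$
\|M^{-1}\bar Sf\|\le N\|Mf\|,\qquad N=N(d,d_1,\delta,p,\theta,K,K_0).
$$
\end{proposition}

\begin{proof}
1. We drop $\lambda$ from the notation. Since $P_\xi$ is a polynomial in $\xi$, its inverse $R_\xi$ is smooth in $\xi$. For $\alpha\ne0$, $D^\alpha_\xi R$ is a linear combination of the products
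$$
R(D_\xi^{\alpha_1}P)R\cdots(D_\xi^{\alpha_l}P)R,\qquad\alpha_1+\cdots+\alpha_l=\alpha,\quad\alpha_j\ne0.
$$
For $\beta\ne0$ we have $|(D_\xi^\beta P)v|\le N\mu^{-|\beta|}|Jv|$. Hence, by \eqref{eq_point},
\begin{equation}\label{eq_deriv}
\mu^{|\alpha|}|J(D_\xi^\alpha R)f|\le N\cM^{8|\alpha|}|JRf|\le N\cM^{8|\alpha|+8}f.
\end{equation}
By the Leibniz rule, Lemma \ref{lem_mult} with $\cE=L_p(\Pi)$ applies to the symbols $\lambda R_\xi$, $\xi_i\xi_jR_\xi$, and $\xi_jD_1R_\xi$.

For a Banach space $\mathcal B$, let $\cD(\mathcal B)$ be the set of $\mathcal B$-valued functions of $x'$ whose Fourier transforms are smooth and compactly supported. The operator $\bar\cL$ maps $\cD(\Wo^{1,2}_p(\Pi))$ bijectively onto $\cD(L_p(\Pi))$, and its inverse has the symbol $-R_\xi$. For $u$ in the first set and $f=\bar\cL u$, we have just shown that
$$
\lambda\|u\|_p+\sum_{(i,j)\ne(1,1)}\|D_{ij}u\|_p\le N\|f\|_p.
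$$
To bound $u_t$ and $D_{11}u$, we apply \eqref{eq_1d} for each $x'$ to
$$
u_t-\bar A^{11}D_{11}u+\lambda u=-f+\sum_{(i,j)\ne(1,1)}\bar A^{ij}D_{ij}u.
$$
The two sets are dense in $\Wo^{1,2}_p(\bR^{d+1}_+)$ and $L_p(\bR^{d+1}_+)$, and $\cD(L_p\cap L_{p_1})$ is dense in $L_p\cap L_{p_1}$. This proves (i).

2. Let $\gamma=\theta-d\in(-1,p-1)$, and consider the operator
$$
\cT g(t,x_1)=\int_0^\infty\frac1y\log\Big(1+\frac y{|x_1-y|}\Big)g(t,y)\,dy.
$$
After the substitution $y=x_1z$, Minkowski's inequality bounds its norm on the space \eqref{eq_FS} by
$$
\int_0^\infty\frac1z\log\Big(1+\frac z{|1-z|}\Big)z^{-(1+\gamma)/p}\,dz.
$$
This is finite because $0<(1+\gamma)/p<1$.

By \eqref{eq_green} and $\mu e^{-\mu^2\tau}\le\tau^{-1/2}$, the kernel of $\mu^{-1}JG_\mu M^{-1}$ is at most
$$
\frac{Ne^{-c|x_1-y|/\sqrt\tau}}{\tau(y+\sqrt\tau)}\le\frac N{r^2(r+y)},\qquad r=\sqrt\tau+|x_1-y|.
$$
The last function decreases in $\tau$. Since $d\tau\le2r\,dr$, its integral over $\tau>0$ is at most $N$ times the kernel of $\cT$. Hence $|JG_\mu M^{-1}g|\le N\mu\cT\cM g$.

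By \eqref{eq_factor}, $R=G_\mu+RVJG_\mu$. So \eqref{eq_point} gives $|JRM^{-1}g|\le N\mu\cM^8\cT\cM g$ whenever $M^{-1}g\in L_p(\Pi)$. Every $v\in\Wo^{1,2}_p(\Pi)$ satisfies $|M^{-1}v|\le N\cM v'\le N\mu^{-1}\cM|Jv|$. Together with the first inequality in \eqref{eq_deriv}, this yields
\begin{equation}\label{eq_wsymb}
|\xi|^{|\alpha|}|M^{-1}(D_\xi^\alpha R)M^{-1}g|\le N\cM^{8|\alpha|+9}\cT\cM g.
\end{equation}

3. The weights $\min\{n,\max\{\omega,1/n\}\}$ have $A_p$ constants at most $N(p)K_0$. By Fatou's lemma and dominated convergence, we may therefore assume that $\omega$ and $1/\omega$ are bounded. Let $\chi(x_1)$ be the indicator function of a compact interval in $\bR_+$ such that $\chi f=f$. Then $m(\xi)=\chi M^{-1}R_\xi M^{-1}\chi$ is a smooth function with values in the bounded operators on $\cE=L_p(\Pi,\omega(t)x_1^\gamma dx_1dt)$. By \eqref{eq_wsymb}, it satisfies the hypothesis of Lemma \ref{lem_mult} with a constant that depends neither on $\chi$ nor on the bounds for $\omega^{\pm1}$. Thus $\|\chi M^{-1}\bar Sf\|\le N\|Mf\|$. We let $\chi\uparrow1$ and obtain (ii).

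When $d=1$ no multiplier theorem is needed, and the pointwise bounds give both assertions directly.
\end{proof}

\section{Local estimates for perturbed coefficients}\label{sec_loc}

In this section $\lambda>0$, $p\in(1,\infty)$, $[\omega]_{A_p}\le K_0$, and
$$
\cL u=-u_t+A^{ij}(t,x)D_{ij}u-\lambda u.
$$
Constants may depend on $d,d_1,\delta,p,K,K_0$ without further mention. They never depend on $\lambda$.

\begin{lemma}[Reverse H\"older inequality]\label{lem_RH}
Let $\bar A$ be a $K$-stable laminate, $1<a<b<\infty$, and let $Q$ be a cylinder with $2Q\subset\bR^{d+1}_+$. If $v\in W^{1,2}_a(2Q)$ and $\bar\cL v=0$ in $2Q$, then
$$
([v]^b)_Q^{1/b}\le N(a,b)\,([v]^a)_{2Q}^{1/a}.
$$
\end{lemma}

\begin{proof}
By iterating $d+3$ times, it suffices to prove the assertion when $1/a-1/b<1/(d+2)$, with $\tilde Q=2^{1/(d+3)}Q$ in place of $2Q$. By scaling, $Q$ has radius $1$. Let $\ell$ be the affine function of $x$ such that $v-\ell$ is orthogonal on $\tilde Q$ to all affine functions of $x$. Then $\sup_{\tilde Q}|\ell|\le N(|v|)_{\tilde Q}$. Together with the parabolic Poincar\'e and Sobolev inequalities, this gives
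$$
\big\|\,\lambda|\ell|+|v-\ell|+|D(v-\ell)|\,\big\|_{L_b(\tilde Q)}\le N\|[v]\|_{L_a(\tilde Q)}.
$$
Take $\zeta\in C_0^\infty(\tilde Q)$ with $\zeta=1$ on $Q$. Since $\bar\cL(v-\ell)=\lambda\ell$, the function $h=\bar\cL(\zeta(v-\ell))$ belongs to $L_a\cap L_b$, and $\|h\|_b\le N\|[v]\|_{L_a(\tilde Q)}$. By Proposition \ref{prop_model}(i), $\zeta(v-\ell)=\bar Sh$ and $\|[\bar Sh]\|_b\le N\|h\|_b$. It remains to note that $[v]\le[\bar Sh]+\lambda|\ell|$ on $Q$.
\end{proof}

\begin{proposition}[Interior estimate]\label{prop_int}
There is $\varepsilon_0>0$ with the following property. Let Assumption A$(K,1/2,\varepsilon_0)$ hold, and let $Y=(s,y)\in\bR^{d+1}_+$ and $R=y_1/10$. Then every $u\in C_0^\infty(Q_R(Y))$ satisfies
$$
\|[u]\|_{L_p(\omega)}\le N\|\cL u\|_{L_p(\omega)},
$$
where $L_p(\omega)=L_p(\bR^{d+1},\omega(t)\,dx\,dt)$.
\end{proposition}

\begin{proof}
1. Put $U=[u]$, $f=\cL u$, and $Q^0=Q_R(Y)$. We regard $\omega$ as an $A_p$ weight on $\bR^{d+1}$ with respect to cylinders. By the self-improving property of $A_p$ weights, there are $a_1\in(1,p)$ and $\kappa\in(0,1)$ such that $\omega\in A_{p/a_1}$ and
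\begin{equation}\label{eq_Ainf}
\omega(E)\le N(|E|/|Q|)^\kappa\omega(Q)
\end{equation}
for all measurable subsets $E$ of a cylinder $Q$. Fix $a\in(1,a_1)$ and $b>p/\kappa$, and set $\vartheta=1/a-1/a_1$. Let $\bM_ag(X)$ be the supremum of $(|g|^a)_Q^{1/a}$ over the cylinders containing $X$. Both $\bM_a$ and $\bM_{a_1}$ are bounded on $L_p(\omega)$. Put
$$
F=\bM_af+\varepsilon_0^\vartheta\,\bM_{a_1}U.
$$
We claim that on each cylinder $Q$ we have $U\le U_1+U_2$, where $U_1,U_2\ge0$ and
\begin{equation}\label{eq_dec}
(U_1^a)_Q^{1/a}\le N\inf_QF,\qquad(U_2^b)_Q^{1/b}\le N(U^a)_{2Q}^{1/a}.
\end{equation}
We may assume that $Q=Q_r(Z)$ meets $Q^0$.

If $r\le R$, then $z_1>8R$, so the assumption provides a laminate $\bar A$ for $2Q$. Let $v=\bar S(1_{2Q}\bar\cL u)$, $U_1=[v]$, and $U_2=[u-v]$. Since $|\bar\cL u|\le|f|+|A-\bar A|U$, Proposition \ref{prop_model}(i) and H\"older's inequality give
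$$
(U_1^a)_{2Q}^{1/a}\le N(|\bar\cL u|^a)_{2Q}^{1/a}\le N(|f|^a)_{2Q}^{1/a}+N\varepsilon_0^\vartheta(U^{a_1})_{2Q}^{1/a_1}.
$$
This is the first bound in \eqref{eq_dec}. Since $|\bar\cL u|\le NU$, we also have $(U_1^a)_{2Q}\le N(U^a)_{2Q}$. The second bound then follows from Lemma \ref{lem_RH} applied to $u-v$.

If $r>R$, then $Q^0\subset3Q$. We take $U_1=U$ and $U_2=0$, and use the laminate provided for $Q^0$. Since $u=\bar S\bar\cL u$,
$$
\|U\|_a\le N\|f\|_a+N(\varepsilon_0|Q^0|)^\vartheta\|U\|_{a_1}.
$$
Dividing by $|3Q|^{1/a}$ gives \eqref{eq_dec}.

2. Let $l>0$. The function $U$ is continuous and compactly supported. So for each $X$ with $U(X)>l$ there is a largest $r$ with $(U^a)_{Q_r(X)}\ge l^a$, and these radii are bounded. By Vitali's lemma we can choose disjoint cylinders $Q^j$ among these so that the $5Q^j$ cover $\{U>l\}$. Note that $Q^j\subset\{\bM_aU\ge l\}$ and $(U^a)_{10Q^j}\le l^a$.

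Let $L>1$ and $\epsilon>0$. If $5Q^j$ contains a point where $F\le\epsilon l$, then \eqref{eq_dec} and Chebyshev's inequality show that
$$
|\{U>2Ll\}\cap5Q^j|\le N(\epsilon^a+L^{-b})|5Q^j|.
$$
By \eqref{eq_Ainf} and the doubling property of $\omega$,
$$
\omega\{U>2Ll\}\le\omega\{F>\epsilon l\}+N(\epsilon^a+L^{-b})^\kappa\,\omega\{\bM_aU\ge l\}.
$$
We multiply by $pl^{p-1}$ and integrate in $l$:
$$
(2L)^{-p}\|U\|_{L_p(\omega)}^p\le\epsilon^{-p}\|F\|_{L_p(\omega)}^p+N(\epsilon^a+L^{-b})^\kappa\|U\|_{L_p(\omega)}^p.
$$
Since $b\kappa>p$, the last term is absorbed if $L$ is large and then $\epsilon$ is small. Thus
$$
\|U\|_{L_p(\omega)}\le N\|F\|_{L_p(\omega)}\le N\|f\|_{L_p(\omega)}+N\varepsilon_0^\vartheta\|U\|_{L_p(\omega)},
$$
and it remains to choose $\varepsilon_0$ small.
\end{proof}

The next lemma concerns cylinders that come close to the boundary. It is essential that $N_0$ is independent of $\rho$.

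\begin{lemma}\label{lem_large}
Let $\theta\in(d-1,d-1+p)$ and $\rho\in(1/2,1)$, and let Assumption A$(K,\rho,\varepsilon)$ hold. If $Y\in\bR^{d+1}_+$ and $u\in C_0^\infty(Q_{\rho y_1}(Y))$, then, in the norm of $\bL_{p,p,\theta,\omega}(\infty)$,
$$
\|M^{-1}u\|\le N_0\|M\cL u\|+N_1\varepsilon^\vartheta\|MD^2u\|,
$$
where $N_0=N_0(\theta)$, $N_1=N_1(\theta,\rho)$, and $\vartheta=\vartheta(d,p,K_0)>0$.
\end{lemma}

\begin{proof}
By scaling we take $y_1=1$. Let $\bar A$ be the laminate provided for $Q=Q_\rho(Y)$. For bounded $\Phi=(\Phi_{ij})$ put
$$
\cZ\Phi=1_Q\,\bar Sg,\qquad g=1_Q(\bar A^{ij}-A^{ij})\Phi_{ij}.
$$
Then $u=1_Q\bar S\cL u+\cZ D^2u$. Proposition \ref{prop_model}(ii) takes care of the first term. Since $1-\rho<x_1<2$ on $Q$, it remains to show that $\cZ$ has norm at most $N(\rho)\varepsilon^\vartheta$ on $L_p(\omega)$.

Fix $a\in(1,p)$ with $1/a-1/p<1/(d+2)$. We use the Sobolev embedding on $Q$, both parts of Proposition \ref{prop_model} with the exponent $a$, $\theta=d$, and no weight in time, and H\"older's inequality. This gives
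$$
\|\cZ\Phi\|_p\le N\big(\|[\bar Sg]\|_a+\|M^{-1}\bar Sg\|_a\big)\le N\|g\|_a\le N\varepsilon^{1/a-1/p}\|\Phi\|_p.
$$
On the other hand, there is $\kappa=\kappa(p,K_0)>0$ such that $[\omega^{1+\kappa}]_{A_p}\le N$. By Proposition \ref{prop_model}(ii), $\cZ$ has norm at most $N(\rho)$ on $L_p(\omega^{1+\kappa})$. Interpolation with change of measure \cite{SW58} gives the claim, with $\vartheta=(1/a-1/p)\kappa/(1+\kappa)$.
\end{proof}

\section{Proofs of Theorems \ref{thm_main} and \ref{thm_nec}}\label{sec_proof}

Denote the left-hand side of \eqref{eq_main} by $\cN(u)$. We need the interpolation inequalities
\begin{equation}\label{eq_interp}
\begin{aligned}
\|Du\|&\le N\epsilon\|MD^2u\|+N\epsilon^{-1}\|M^{-1}u\|,\qquad 0<\epsilon\le1,\\
\sqrt\lambda\|MDu\|&\le N\big(\|MD^2u\|+\lambda\|Mu\|+\|M^{-1}u\|\big).
\end{aligned}
\end{equation}
To obtain them, take a Whitney cube of $\bR^d_+$ with side $l$. On this cube $\|Du\|_p\le Nh\|D^2u\|_p+Nh^{-1}\|u\|_p$ for $0<h\le l$. We choose $h=\epsilon l$ and $h=\min\{l,\lambda^{-1/2}\}$, respectively, use $\sqrt\lambda\le\lambda l+l^{-1}$, and sum over the cubes.

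\begin{proof}[Proof of Theorem \ref{thm_main}]
1. In Steps 1--3 we take $T=\infty$, $q=p$, $\lambda>0$, and $u\in C_0^\infty(\bR^{d+1}_+)$. For a function $\zeta$ on $\bR^{d+1}_+$ and $Y=(s,y)\in\bR^{d+1}_+$, set
$$
\zeta_Y(t,x)=\zeta\Big(\frac{t-s}{y_1^2},\frac{x_1}{y_1},\frac{x'-y'}{y_1}\Big),\qquad |\zeta|_*=\Big(\int_{\bR^{d+1}_+}|\zeta|^p\,\frac{dx\,dt}{x_1}\Big)^{1/p}.
$$
By Fubini's theorem and a change of variables,
\begin{equation}\label{eq_part}
\int_{\bR^{d+1}_+}\|\zeta_Yg\|^p\,y_1^{-d-2}\,dY=|\zeta|_*^p\,\|g\|^p.
\end{equation}
Let $Y_0=(0,(1,0,\ldots,0))$. If $\zeta$ is supported in $Q_r(Y_0)$, then $\zeta_Y$ is supported in $Q_{ry_1}(Y)$. For smooth $\zeta\ge0$ put $\zeta^\sharp=x_1|D\zeta|+x_1^2|D^2\zeta|+x_1^2|\zeta_t|$. Then $(\zeta_Y)^\sharp=(\zeta^\sharp)_Y$, and
\begin{equation}\label{eq_comm}
x_1|\cL(\zeta_Yu)-\zeta_Y\cL u|+x_1\big|[\zeta_Yu]-\zeta_Y[u]\big|\le N(\zeta^\sharp)_Y\big(|Du|+|M^{-1}u|\big).
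\end{equation}

2. Let $\varepsilon\le\varepsilon_0$, and fix a nonnegative $\zeta\in C_0^\infty(Q_{1/10}(Y_0))$ with $|\zeta|_*=1$. On the support of $\zeta_Y$, $x_1$ is comparable to $y_1$. So Proposition \ref{prop_int} gives $\|M[\zeta_Yu]\|\le N\|M\cL(\zeta_Yu)\|$. By \eqref{eq_part} and \eqref{eq_comm},
$$
\|M[u]\|\le N\big(\|M\cL u\|+\|Du\|+\|M^{-1}u\|\big).
$$
In view of \eqref{eq_interp}, it follows that
\begin{equation}\label{eq_reduce}
\cN(u)\le N_2\big(\|M\cL u\|+\|M^{-1}u\|\big),
\end{equation}
where $N_2$ is independent of $\rho$ and $\varepsilon$.

3. Fix nonnegative functions $\psi\in C_0^\infty((-2,-1))$ and $\phi\in C_0^\infty(\{|t|<1/8,\ |x'|<1/2\})$ whose $L_p$-norms equal $1$. For $n\ge1$ we now take
$$
\zeta(t,x)=n^{-1/p}\psi(n^{-1}\log x_1)\,\phi(t,x'),\qquad\rho=1-e^{-2n}.
$$
Then $\zeta\in C_0^\infty(Q_\rho(Y_0))$ and $|\zeta|_*=1$. Since $x_1\le e^{-n}$ on the support of $\zeta$, we have $|\zeta^\sharp|_*\le N/n$. We apply Lemma \ref{lem_large} to $\zeta_Yu$, and use \eqref{eq_part} and \eqref{eq_comm}:
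$$
\|M^{-1}u\|\le N_0\|M\cL u\|+\big(N_3n^{-1}+N_4(\rho)\varepsilon^\vartheta\big)\cN(u).
$$
Here $N_3$ is independent of $n$. We first choose $n$, and with it $\rho$, so that $N_2N_3/n\le1/4$. Then we choose $\varepsilon$ so that $N_2N_4\varepsilon^\vartheta\le1/4$. By \eqref{eq_reduce}, $\cN(u)\le N\|M\cL u\|$. Finally, $\|M(B^iD_iu+Cu)\|\le N\varepsilon\cN(u)$. After decreasing $\varepsilon$ once more, we obtain \eqref{eq_main}. Letting $\lambda\downarrow0$, we obtain it for $\lambda=0$ as well.

4. For general $q$ we use the extrapolation theorem of Rubio de Francia in the following form \cite[Theorem 2.5]{DK18}. There is $K_1=K_1(p,q,K_0)$ such that, if two functions on $\bR$ satisfy $\|\Phi\|_{L_p(\tilde\omega)}\le N\|\Psi\|_{L_p(\tilde\omega)}$ whenever $[\tilde\omega]_{A_p}\le K_1$, then $\|\Phi\|_{L_q(\omega)}\le4N\|\Psi\|_{L_q(\omega)}$ whenever $[\omega]_{A_q}\le K_0$. We choose $\rho$ and $\varepsilon$ as above with $K_1$ in place of $K_0$. We let $\Phi(t)$ and $\Psi(t)$ be the two sides of \eqref{eq_main} computed with the spatial norm at time $t$. This proves \eqref{eq_main} for $u\in C_0^\infty(\bR^{d+1}_+)$.

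Let $\cX$ be the Banach space of all $u\in\fH^2_{p,q,\theta,\omega}(\infty)$ with $\lambda Mu\in\bL_{p,q,\theta,\omega}(\infty)$, normed by $\cN$. By the equation, every solution considered in the theorem belongs to $\cX$. The set $C_0^\infty(\bR^{d+1}_+)$ is dense in $\cX$. To see this, multiply by cut-off functions $\chi_n\in C_0^\infty(\bR_+)$ with $\chi_n=1$ on $[1/n,n]$ and $|D^j\chi_n|\le Nx_1^{-j}$, then cut off in $(t,x')$, and mollify. Thus \eqref{eq_main} and uniqueness hold for $T=\infty$.

5. We prove existence for $T=\infty$. We also show that $u=0$ for $t<T_0$ if $f=0$ for $t<T_0$.

Let $\lambda>0$. We deform the system in three stages, with $s$ going from $1$ to $0$ in each. First we replace $B^i,C$ by $sB^i,sC$. Next, for $i,j\ge2$, we put
$$
A_s^{11}=A^{11},\quad A_s^{1j}=sA^{1j},\quad A_s^{j1}=sA^{j1},\quad A_s^{ij}=s^2A^{ij}+(1-s^2)\delta_{ij}I,
$$
and we transform the laminates in the same way. Then $|A_s-\bar A_s|\le|A-\bar A|$. The operator $P_{\xi,\lambda}$ of $\bar A_s$ is the operator $P_{s\xi,\,\lambda+(1-s^2)|\xi|^2}$ of $\bar A$, and these two pairs of parameters have the same $\mu$. Hence $\bar A_s$ is $K$-stable. At $s=0$ the leading part is $A^{11}D_{11}+\Delta_{x'}$. In the last stage we replace $A^{11}$ by $sA^{11}+(1-s)I$. The corresponding laminates have $V=0$ in \eqref{eq_factor}, so they are $K'$-stable with $K'=K'(d_1,\delta)$, by Lemma \ref{lem_1d}. We may assume from the start that $K\ge K'$. Then \eqref{eq_main} holds along the whole path.

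The path ends at $-u_t+\Delta u-\lambda u=f$. For $f\in C_0^\infty(\bR^{d+1}_+)$, odd reflection gives a solution which is a Schwartz function, odd in $x_1$. It belongs to $\cX$, and it vanishes for $t<T_0$ if $f$ does. By density and \eqref{eq_main}, the same conclusions hold for every $f$ with $\|Mf\|<\infty$. We now apply the method of continuity twice: on the whole spaces, and on their closed subspaces of functions vanishing for $t<T_0$. This proves both claims for $\lambda>0$.

For $\lambda=0$ we take a weak limit in $\fH^2_{p,q,\theta,\omega}(\infty)$ of the solutions corresponding to a sequence $\lambda\downarrow0$.

6. Let $T<\infty$. We replace $\omega$ by $\omega(T-|t-T|)$, whose $A_q$ constant is at most $N(q)K_0$. Let $v$ be the solution on $\bR^{d+1}_+$ with the free term $f1_{t<T}$. Its restriction to $\{t<T\}$ solves \eqref{eq_sys} and satisfies \eqref{eq_main}. If $u$ is any solution in $\fH^2_{p,q,\theta,\omega}(T)$, we extend it evenly across $t=T$. Then $u-v\in\cX$ solves the system with a free term that vanishes for $t<T$. By Step 5 and uniqueness, $u=v$ for $t<T$. This completes the proof.
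\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_nec}]
Let $v$ be smooth on $\overline\Pi$, have bounded support, and vanish for $x_1=0$. Such functions are dense in $\Wo^{1,2}_p(\Pi)$. We apply \eqref{eq_main} to $u=v(t,x_1)e^{i\xi\cdot x'}\phi(x'/n)$, where $0\ne\phi\in C_0^\infty(\bR^{d-1})$, divide by $n^{(d-1)/p}$, and let $n\to\infty$. With $\beta=1+(\theta-d)/p\in(0,2)$, the result is
$$
\mu^2\|x_1^\beta v\|_p+\mu\|x_1^\beta v'\|_p+\|x_1^{\beta-2}v\|_p\le N\|x_1^\beta P_{\xi,\lambda}v\|_p.
$$
After rescaling the laminate, we may take $\mu=1$. We replace $v$ by $\psi v$, where $\psi=(1+\epsilon x_1)^{-\beta}$ and $\epsilon\in(0,1)$. Since $|\psi'|+|\psi''|\le N\epsilon\psi$,
$$
|P_{\xi,\lambda}(\psi v)-\psi P_{\xi,\lambda}v|\le N\epsilon\big(|\psi v|+|(\psi v)'|\big).
$$
For a small fixed $\epsilon$ these terms are absorbed by the left-hand side. Since $x_1^\beta\psi\le\epsilon^{-2}$ and $(x_1^\beta+x_1^{\beta-2})\psi\ge1/4$, we get $\|v\|_p\le N\|P_{\xi,\lambda}v\|_p$. Scaling back, we see that Lemma \ref{lem_point} applies with $p_0=p$. Then \eqref{eq_point} implies \eqref{eq_stable}.
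\end{proof}

\section{Proofs of Theorem \ref{thm_classes}, Corollary \ref{cor_bmo}, and Theorem \ref{thm_counter}}\label{sec_sharp}

Cases (a), (b), and (e) of Theorem \ref{thm_classes} rest on an energy identity; dividing by a scalar $A^{11}(x_1)$ is a device used in \cite{DK15}. Cases (c) and (d) are perturbation arguments of the type introduced by Cordes \cite{Co61}. Their constants do not depend on $d$ because, for fixed $\xi$, the problem is two-dimensional.

\begin{proof}[Proof of Theorem \ref{thm_classes}]
1. Fix $v\in\Wo^{1,2}_2(\Pi)$, and write $\xi=|\xi|n$ with $|n|=1$. Let $b_1=\sum_{j\ge2}n_jA^{1j}$ and $b_2=\sum_{j\ge2}n_jA^{j1}$, so that $\sB(n)=b_1+b_2$. The matrix
$$
\bA_n=\begin{pmatrix}A^{11}&b_1\\ b_2&\sC(n)\end{pmatrix}
$$
is the compression of $\bA$ under the isometry $(h_1,h_2)\mapsto(h_1,n_2h_2,\ldots,n_dh_2)$. It therefore inherits the bounds on $\bA$.

In cases (a), (b), and (e), let $S=1$ if $A^{11}$ is independent of $x_1$. Otherwise $A^{11}=a(x_1)I$, and we let $S=1/a$. Then $\delta\le S\le\delta^{-1}$, $S$ is independent of $t$, and $SA^{11}$ is independent of $x_1$. Integration by parts gives
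$$
\Re\int_\Pi S\langle P_{\xi,\lambda}v,v\rangle=\int_\Pi S(\cQ+\lambda|v|^2),
$$
where
$$
\cQ=\Re\big(\langle A^{11}v',v'\rangle-i\langle\sB(\xi)v',v\rangle+\langle\sC(\xi)v,v\rangle\big).
$$
So it suffices to show that $\int S\cQ\ge c|\xi|^2\|v\|_2^2$.

In case (a) this follows by extending $v$ by zero and applying Plancherel's theorem in $x_1$. In case (b), put $z_1=v'$ and $z_j=i\xi_jv$ for $j\ge2$. Since $A^{1j}$ is Hermitian, $\Re\langle A^{1j}z_1,z_j\rangle=\Re\langle A^{1j}z_j,z_1\rangle$. Hence $\cQ=\Re\langle\bA z,z\rangle\ge\delta|\xi|^2|v|^2$.

2. In case (e) we have $\nu\ge\delta/8$. In proving a pointwise lower bound for $\cQ$ we may therefore take $\nu=1$. Let $A^{11}=aI$, let $h$ be a unit vector, and put $\gamma=\langle\sC(n)h,h\rangle\ge1$. The Cauchy--Schwarz inequality for the nonnegative matrix $\bA_n-I$ gives $|b_1h|^2\le(a-1)(\gamma-1)$. Testing $(\bA_n-I)(\Lambda I-\bA_n)\ge0$ on $(h,0)$ gives $|b_2h|^2\le(a-1)(\Lambda-a)$. Therefore
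$$
|\sB(n)h|^2\le(a-1)\big(\sqrt{\gamma-1}+\sqrt{\Lambda-a}\big)^2\le\gamma(a-1)(1+\Lambda-a).
$$
Moreover,
$$
4a-(a-1)(1+\Lambda-a)=(a-3)^2+(8-\Lambda)(a-1)\ge\min\{1,8-\Lambda\}.
$$
Since $\sB(\xi)$ is Hermitian and $a\le8$, completing the square in $v'$ yields
$$
\cQ\ge\langle\sC(\xi)v,v\rangle-\frac{|\sB(\xi)v|^2}{4a}\ge\frac{\min\{1,8-\Lambda\}}{32}|\xi|^2|v|^2.
$$

3. In cases (c) and (d) we have $\sigma\ge\delta/2$. Put
$$
w_0=v''-|\xi|^2v,\qquad w_1=v''+|\xi|^2v,\qquad w_2=2i|\xi|v',
$$
and $P^0v=v_t-\sigma w_0+\lambda v$. Integrating by parts, we find
$$
\|w_1\|_2^2+\|w_2\|_2^2=\|w_0\|_2^2,\qquad\|P^0v\|_2^2=\|v_t\|_2^2+\|\lambda v-\sigma w_0\|_2^2,
$$
and $-\int\langle w_0,v\rangle\ge|\xi|^2\|v\|_2^2$. Hence
\begin{equation}\label{eq_P0}
\|P^0v\|_2\ge\sigma\|w_0\|_2,\qquad\|P^0v\|_2\ge(\lambda+\sigma|\xi|^2)\|v\|_2.
\end{equation}
We have $P^0v-P_{\xi,\lambda}v=H_0w_0+H_1w_1+H_2w_2$, where
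$$
H_0=\tfrac12(A^{11}+\sC(n))-\sigma I,\qquad H_1=\tfrac12(A^{11}-\sC(n)),\qquad H_2=\tfrac12\sB(n).
$$

In case (c) take $\eta=(\cos\varphi,n\sin\varphi)$. Then
$$
H(\varphi):=A(\eta)-\sigma I=H_0+H_1\cos2\varphi+H_2\sin2\varphi.
$$
Averaging the inequality $H(\varphi)H(\varphi)^*\le k^2\sigma^2I$ over $\varphi$, we get
$$
H_0H_0^*+\tfrac12H_1H_1^*+\tfrac12H_2H_2^*\le k^2\sigma^2I.
$$
Thus the row matrix $(H_0,H_1/\sqrt2,H_2/\sqrt2)$ has norm at most $k\sigma$, and
$$
\|P^0v-P_{\xi,\lambda}v\|_2^2\le k^2\sigma^2\big(\|w_0\|_2^2+2\|w_1\|_2^2+2\|w_2\|_2^2\big)\le3k^2\|P^0v\|_2^2.
$$

In case (d) put $a_0=A^{11}-\sigma I$ and $c_0=\sC(n)-\sigma I$. Both block rows of $\bA_n-\sigma I$ have norm at most $k\sigma$. So
$$
H_0H_0^*+H_1H_1^*+H_2H_2^*\le\tfrac12(a_0a_0^*+b_1b_1^*)+\tfrac12(b_2b_2^*+c_0c_0^*)\le k^2\sigma^2I,
$$
and in the same way $\|P^0v-P_{\xi,\lambda}v\|_2^2\le2k^2\|P^0v\|_2^2$.

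In both cases $\|P_{\xi,\lambda}v\|_2\ge c(k)\|P^0v\|_2$, and \eqref{eq_stable} follows from \eqref{eq_P0}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_bmo}]
The pointwise conditions imposed on $A$ are convex, so $\hat A$ and $\check A$ satisfy them. Let $\tau>0$. On the set where $|\hat A^{11}-\check A^{11}|\le\tau$, let $\bar A$ be $\hat A$ with $\hat A^{11}$ replaced by $\check A^{11}$. Elsewhere in the $(t,x_1)$-projection of $Q$, let $\bar A=\check A$. We extend $\bar A$ periodically in $t$ and $x_1$.

Then $\bar A^{11}=\check A^{11}$ depends on one variable only. If $\tau$ is small, depending only on the structure constants, then $\bar A$ is a laminate of the corresponding type in Theorem \ref{thm_classes}, with a smaller $\delta$ and slightly worse $k$ or $\nu,\Lambda$. By \eqref{eq_pbmo} and Chebyshev's inequality, $(|A-\bar A|)_Q\le N\varepsilon/\tau$. So Theorem \ref{thm_main} applies.
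\end{proof}

\begin{remark}
The unweighted problem in \cite{Do20} also has a positive answer for the classes of Corollary \ref{cor_bmo}. Suppose that $A$ is given on $\bR^{d+1}$, belongs to one of these classes, and satisfies \eqref{eq_pbmo} with a small $\varepsilon$ on all cylinders of radius at most $R_0$. These hypotheses are invariant under translations in $x_1$, and the proof of Proposition \ref{prop_int} uses laminates only for cylinders of radius at most $2R$. Hence $\|[u]\|_p\le N\|\cL u\|_p$ for $u$ supported in any cylinder of radius $R_0/2$. For large $\lambda$, a partition of unity extends this to all $u\in W^{1,2}_p(\bR^{d+1})$. The path in Step 5 of the proof of Theorem \ref{thm_main} then gives unique solvability in that space.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_counter}]
1. The last assertion follows from \eqref{eq_fail}. Indeed, the functions $\phi(t)u_n(x)$, with a fixed nonzero $\phi\in C_0^\infty((-\infty,T))$, violate \eqref{eq_main} for every $N$. By the bounded inverse theorem, unique solvability would imply \eqref{eq_main} with some $N$.

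It suffices to treat $d=2$ and the smallest $d_1$. For larger $d_1$ we add uncoupled equations with the operator $3\Delta$. For larger $d$ we add the terms $3D_{jj}$, $j\ge3$, and multiply $u_n$ by a fixed cut-off function of $x_3,\ldots,x_d$. In each example below the number $3$ lies between the extreme eigenvalues, so the ellipticity bounds are preserved.

Let $\Omega=(1/2,1)\times(-1,1)$. In each case we shall find matrices $\cA^{ij}(s)$, $s\in\bR$, with the required algebraic properties, and nonzero $C^{1,1}$ functions $v_n$ with compact support in $\Omega$, such that
\begin{equation}\label{eq_profile}
\|\cA^{ij}(2^ny_1)D_{ij}v_n\|_p=o(\|D^2v_n\|_p)\quad\text{as }n\to\infty.
\end{equation}
The matrices will not depend on $p$. We then set
$$
A^{ij}(x_1)=\cA^{ij}(4^n(x_1-1))\quad\text{for }2^{-n-1}<x_1-1\le2^{-n},\quad n\ge1,
$$
and $A^{ij}=\cA^{ij}(1)$ elsewhere. Let $u_n$ be the multiple of $v_n(2^n(x_1-1),2^nx_2)$ with $\|D^2u_n\|_p=1$. Its support shrinks to the point $(1,0)$, and \eqref{eq_fail} follows from \eqref{eq_profile} and the Poincar\'e inequality.

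2. Case (ii). Let $\mathsf s(s)=1$ if $\sin s\ge0$ and $\mathsf s(s)=-1$ otherwise. Put
$$
\cA^{11}=\begin{pmatrix}3&\mathsf s\\ \mathsf s&1\end{pmatrix},\qquad\cA^{22}=\begin{pmatrix}1&\mathsf s\\ \mathsf s&3\end{pmatrix},\qquad\cA^{12}=\cA^{21}=0.
$$
Both matrices have the eigenvalues $2\pm\sqrt2$, whose ratio is $3+2\sqrt2$. If $e_1,e_2$ is the standard basis of $\bC^2$, then
\begin{equation}\label{eq_cancel}
\cA^{22}e_1=\mathsf s\,\cA^{11}e_2.
\end{equation}
Since $\mathsf s$ has mean zero, there is a periodic function $g$ with $g''=\mathsf s$. For a nonzero $\phi\in C_0^\infty(\Omega)$ let
$$
v_n=\phi\,e_1-4^{-n}g(2^ny_1)D_{22}\phi\,e_2.
$$
By \eqref{eq_cancel}, the two terms of order one that contain $D_{22}\phi$ cancel, and
$$
\cA^{ij}(2^ny_1)D_{ij}v_n=D_{11}\phi\,\cA^{11}(2^ny_1)e_1+O(2^{-n}).
$$
On the other hand, $\|D^2v_n\|_p\ge\|D_{22}\phi\|_p$. The ratio $\|D_{11}\phi\|_p/\|D_{22}\phi\|_p$ can be made arbitrarily small. Letting $\phi$ vary slowly with $n$, we obtain \eqref{eq_profile}.

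3. For the other two cases we rotate constant matrices. Suppose that we have constant matrices $A_0^{ij}$, a Hermitian matrix $H$, and a vector $h\ne0$ with
\begin{equation}\label{eq_alg}
A_0^{11}H^2h+(A_0^{12}+A_0^{21})Hh+A_0^{22}h=0.
\end{equation}
Put $\cA^{ij}(s)=e^{isH}A_0^{ij}e^{-isH}$. Unitary conjugation preserves the properties listed in (i) and (iii). By \eqref{eq_alg}, the function $w(y)=e^{iy_2}e^{iy_1H}h$ solves $\cA^{ij}(y_1)D_{ij}w=0$. It is bounded together with its derivatives, and $|D_{22}w|=|h|$. For a fixed nonzero $\phi\in C_0^\infty(\Omega)$ let $v_n=4^{-n}\phi(y)w(2^ny)$. Then
$$
\cA^{ij}(2^ny_1)D_{ij}v_n=O(2^{-n}),\qquad|D_{22}v_n|=|h||\phi|+O(2^{-n}),
$$
which gives \eqref{eq_profile}. It remains to solve \eqref{eq_alg}.

4. Case (i). Take
$$
A_0^{11}=\begin{pmatrix}2&\sqrt2&0\\ \sqrt2&4&0\\0&0&4\end{pmatrix},\qquad
A_0^{22}=\begin{pmatrix}2&-\sqrt2&0\\-\sqrt2&4&0\\0&0&4\end{pmatrix},
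$$
$$
A_0^{12}=A_0^{21}=\begin{pmatrix}0&0&\sqrt2\\0&0&0\\ \sqrt2&0&0\end{pmatrix},\qquad
H=\begin{pmatrix}0&0&-\sqrt2\\0&0&1\\-\sqrt2&1&0\end{pmatrix},\qquad h=\begin{pmatrix}\sqrt2\\1\\0\end{pmatrix}.
$$
The symbol at $\eta=(\cos\varphi,\sin\varphi)$ is
$$
\begin{pmatrix}2&\sqrt2\cos2\varphi&\sqrt2\sin2\varphi\\ \sqrt2\cos2\varphi&4&0\\ \sqrt2\sin2\varphi&0&4\end{pmatrix}.
$$
Its eigenvalues are $3-\sqrt3$, $4$, and $3+\sqrt3$, and $(3+\sqrt3)/(3-\sqrt3)=2+\sqrt3$. We have $Hh=(0,0,-1)$ and $H^2h=(\sqrt2,-1,0)$. The three terms in \eqref{eq_alg} are $(\sqrt2,-2,0)$, $(-2\sqrt2,0,0)$, and $(\sqrt2,2,0)$, and their sum is zero.

5. Case (iii). With $\alpha=\sqrt{2/5}$, take $A_0^{11}=3I$, $h=e_1$, and
$$
A_0^{22}=\begin{pmatrix}6/5&0\\0&6\end{pmatrix},\qquad
A_0^{12}=(A_0^{21})^*=\begin{pmatrix}0&5\alpha\\ \alpha&0\end{pmatrix},\qquad
H=-\alpha\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
After a permutation of the coordinates, the block matrix $[A_0^{ij}]$ is the direct sum of
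$$
\begin{pmatrix}3&5\alpha\\5\alpha&6\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}3&\alpha\\ \alpha&6/5\end{pmatrix}.
$$
Their eigenvalues are $1,8$ and $1,16/5$, respectively. The left-hand side of \eqref{eq_alg} equals $(3\alpha^2-6\alpha^2+6/5)e_1=0$. This completes the proof.
\end{proof}

\end{document}
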